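\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{org*}{Organization}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\coeff}{\mathrm{coeff}}

\begin{document}

\title{Anti-concentration of polynomials on $L^p$ balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glazer and Mikulincer proved that a degree-$d$ homogeneous polynomial with a
unit coefficient vector has variance bounded below, independently of the
dimension, on the isotropic $L^p$ ball, unless $p=d$ is even and the polynomial
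is close to $\pm n^{-1/2}\|x\|_p^p$. We give a short and direct proof of their
theorem. We show that the variance of $f$ on the ball dominates, up to a
constant, the variance of $f-\lambda\sum_i|x_i|^p$ under a product measure, for
a suitable scalar $\lambda$. The latter is bounded below by Pythagoras' theorem.
The same two steps determine the minimal variance uniformly in $p$: for even $d$
it is of order $\min\{1,(p-d)^2\}+\frac1n$.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial with large coefficients is expected to take well-spread values at a
random point, however many variables it has. When the coordinates are
independent, this can be read off from an expansion in orthogonal polynomials
\cite{GM22}. For a uniform point in an $L^p$ ball there are exceptions, and
Glazer and Mikulincer \cite{GM26} identified all of them among homogeneous
polynomials.

This note gives a simpler proof of their classification. The observation behind
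it is that the dependence between the coordinates can be removed at the price of
subtracting a multiple of $\sum_i|x_i|^p$ from the polynomial. Since this is a
sum of functions of one variable, the argument for independent coordinates still
applies after the subtraction.

\subsection{Variance and other notions of anti-concentration}

For log-concave measures, a lower bound on the variance implies finer forms of
anti-concentration. Small-ball estimates follow from the Carbery--Wright
inequality \cite{CW01}. Fourier decay follows from a theorem of Kosov
\cite[Theorem 4.1 in the arXiv version]{Kos18}: if $\mu$ is a log-concave
probability measure on $\R^n$, $f$ is a polynomial of degree $d\ge2$, and
$h:\R\to[-1,1]$ is smooth with bounded derivatives, then
\[
\Var_\mu(f)^{\frac1{2d}}\int h'(f)\,d\mu\le C_d\|h'\|_\infty^{1-\frac1d}.
\]
This also holds for $d=1$. Indeed, $f$ then has a log-concave density bounded by
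$\Var_\mu(f)^{-1/2}$ \cite[Lemma 5.5]{LV07}, whose total variation is at most
twice its supremum. As in \cite[Proposition 1.1]{GM26}, taking
$h(y)=\pm\sin(ty)$ and $h(y)=\pm\cos(ty)$ gives
\begin{equation}\label{eq:kosov}
\Var_\mu(f)^{\frac1{2d}}\left|\int e^{\mathrm{i}tf}d\mu\right|
\le\frac{2C_d}{|t|^{1/d}},\qquad t\ne0.
\end{equation}
The task is therefore to bound the variance in terms of the coefficients.

\subsection{Main results: variance and Fourier decay on $L^p$ balls}

Throughout, $n,d\ge1$ are integers and $1\le p<\infty$. Let $\mu_{n,p}$ be the
uniform probability measure on $\{x\in\R^n:\|x\|_p\le R_{n,p}\}$, where the
radius is fixed by the isotropy condition $\int x_1^2\,d\mu_{n,p}=1$. Let
$\mathcal P_d(\R^n)$ be the space of real homogeneous polynomials of degree $d$,
with the inner product $\langle\cdot,\cdot\rangle$ in which the monomials are
orthonormal. Put $\coeff_d(f)=\langle f,f\rangle^{1/2}$ and
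\[
V_{n,p,d}:=\min\left\{\Var_{\mu_{n,p}}(f):
f\in\mathcal P_d(\R^n),\ \coeff_d(f)=1\right\}.
\]
When $p$ is an even integer, $f_p:=n^{-1/2}\|x\|_p^p$ is a unit vector of
$\mathcal P_p(\R^n)$. The constants $c,C$, and those implied by $O$ and
$\Theta$, are positive, depend only on their subscripts, and may change from
line to line.

The following statement comprises Theorems 1.3 and 2.1 of \cite{GM26}, with the
dependence on $\langle f,f_p\rangle$ made explicit.

\begin{thm}[Glazer--Mikulincer]\label{thm:main}
Let $f\in\mathcal P_d(\R^n)$ satisfy $\coeff_d(f)=1$.
\begin{enumerate}
\item If $p\notin2\N$ or $d\ne p$, then $\Var_{\mu_{n,p}}(f)\ge c_{p,d}$.
Moreover, $V_{n,p,d}=\Theta_{p,d}(1)$.
\item If $d=p$ is even, then
$\Var_{\mu_{n,p}}(f)\ge c_{p,d}\bigl(1-\frac n{n+1}\langle f,f_p\rangle^2\bigr)$.
Moreover, $V_{n,p,d}=\Theta_{p,d}(n^{-1})$.
\end{enumerate}
Consequently, in case (1),
\[
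\left|\int e^{\mathrm{i}tf}d\mu_{n,p}\right|\le\frac{C_{p,d}}{|t|^{1/d}},
\qquad t\neq0.
\]
In case (2), if $|\langle f,f_p\rangle|\le\theta<1$, the same holds with the
constant $C_{p,d}(1-\theta^2)^{-\frac1{2d}}$.
\end{thm}

Keeping track of the constants in the proof shows how the first case degenerates
into the second as $p\to d$.

\begin{thm}\label{thm:uniform}
If $d$ is odd, then $V_{n,p,d}=\Theta_d(1)$. If $d$ is even, then
\[
V_{n,p,d}=\Theta_d\Bigl(\min\{1,(p-d)^2\}+\frac1n\Bigr).
\]
\end{thm}

The odd case is known: there the mean vanishes, and the second moment bound of
\cite[Theorem 2]{GM22} applies.

\subsection{Discussion and further questions}

When $p$ is even, every power $f_p^k$ is constant on the boundary of the ball,
yet only $k=1$ is exceptional. Our proof makes the reason visible. The only
function that may be subtracted is a multiple of $f_p$ itself, and for $k\ge2$
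this leaves the leading coefficients of $f_p^k$ unchanged.

The assumption of homogeneity cannot be dropped, as the examples in
\cite[\S5.2]{GM26} show. We also use the homogeneity of $|t|^p$, and it would be
interesting to know whether a similar comparison holds for Orlicz balls
$\{\sum_i\psi(x_i)\le n\}$. The separate results of \cite{GM26} on general
symmetric measures in degrees $2$ and $3$ are not considered here.

\subsection{Strategy of the proof of Theorem \ref{thm:main}}

Let $\gamma_p$ be the probability measure on $\R$ with density proportional to
$e^{-|t|^p}$, let $\gamma_p^n$ be its $n$-fold product, and put
$S(x)=\sum_i|x_i|^p$.

\begin{itemize}
\item \textbf{Step 1} (Proposition \ref{prop:compare}): If $\lambda$ is the
regression coefficient of $f$ on $S$ under $\gamma_p^n$, then polar integration
gives
\[
\Var_{\mu_{n,p}}(f)\ge
c_{p,d}\left(\Var_{\gamma_p^n}(f-\lambda S)+\lambda^2\right).
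\]
\item \textbf{Step 2} (Lemma \ref{lem:product}): We compute the distance in
$L^2(\gamma_p^n)$ from $f-\lambda S$ to the polynomials of degree less than $d$.
The term $\lambda S$ interacts only with the monomials $x_i^d$, and it can
cancel them only if $|t|^p\equiv t^d$.
\end{itemize}

\subsection{Further related works}

\subsubsection{Earlier proofs}

The case $p=2$ was treated in \cite{GM22} using spherical harmonics. The only
earlier proof for general $p$ that we know of is the one in \cite[\S2]{GM26},
which proceeds by contradiction. It reduces to symmetric eigenvectors of the
covariance matrix, expands the trace of the inverse of the restricted matrix in
powers of $1/n$, and builds an approximate eigenvector from $\|x\|_p^d$. It then
estimates the orthogonal expansion of $\|x\|_p^d$, with a separate argument for
even $p<d$. None of these steps is needed below.

We do share the starting point of that proof. The polar formulas, which underlie
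the Schechtman--Zinn representation \cite{SZ90}, and the correction term
$\frac{d^2}{pn}(\E f)^2$ relating the two variances both appear in
\cite[\S2.1]{GM26}. So does the radial contribution to the variance, of order
$n^{-2}(\E f)^2$. What we add is that the correction term is \emph{exactly} the
variance of the projection of $f$ onto $S$, so that the remaining error is small
enough for the radial contribution to absorb. Step 2 adapts the proof of
\cite[Theorem 1]{GM22}, which corresponds to $\lambda=0$. Everything we use from
these two papers is proved again here.

\subsubsection{Equivalence of ensembles}

Step 1 is modeled on the formula of Lebowitz, Percus and Verlet \cite{LPV67} in
statistical mechanics. According to that formula, fixing the energy of a large
system reduces the variance of an observable, to leading order, by the variance
of its projection onto the energy. Here $S$ is the energy. The same
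linearization in $S$ occurs in central limit theorems for $L^p$ balls
\cite{KPT19}. In contrast to those limit statements, we need an inequality valid
for all $n$ and all $f\in\mathcal P_d(\R^n)$.

\subsubsection{Regularity of polynomial images}

See \cite{Kos25} for more on \eqref{eq:kosov} and its relation to a question of
Carbery and Wright, and \cite{KZ26} for regularity estimates for vector-valued
polynomial maps.

\begin{org*}
Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}.
Section \ref{sec:p} follows the dependence on $p$ and proves
Theorem \ref{thm:uniform}.
\end{org*}

\section{Variance of polynomials on $L^p$ balls}\label{sec:proof}

From now on we write $\mu=\mu_{n,p}$ and $\gamma=\gamma_p^n$.

\subsection{Integrals of homogeneous functions}

Let $g$ be continuous and positively homogeneous of degree $k\ge0$, and let
$\overline g$ be its mean with respect to the cone probability measure on
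$\{\|x\|_p=1\}$. In polar coordinates, $\int g(x)\varphi(\|x\|_p)\,dx$ equals
$\overline g\int_0^\infty r^{n+k-1}\varphi(r)\,dr$ times a factor depending only
on $n$ and $p$. Hence
\begin{equation}\label{eq:polar}
\E_\mu[g]=\frac{nR_{n,p}^k}{n+k}\,\overline g,
\qquad
\E_\gamma[g]=\frac{\Gamma(\frac{n+k}p)}{\Gamma(\frac np)}\,\overline g.
\end{equation}
The function $gS$ has degree $k+p$ and agrees with $g$ on the sphere, so
$\E_\gamma[gS]=\frac{n+k}p\E_\gamma[g]$. In particular,
\[
\E_\gamma[S]=\frac np,\qquad
\Cov_\gamma(g,S)=\frac kp\,\E_\gamma[g],\qquad
\Var_\gamma(S)=\frac np.
\]

Now let $f\not\equiv0$ be continuous and positively homogeneous of degree $d$,
and set
\[
s=\frac{(\overline f)^2}{\overline{f^2}}\in[0,1],\qquad
\kappa=\frac{\Gamma(\frac{n+d}p)^2}{\Gamma(\frac np)\Gamma(\frac{n+2d}p)},\qquad
u=\frac{d^2}{pn},\qquad v=\frac{d^2}{n^2}.
\]
The function $\lambda\mapsto\Var_\gamma(f-\lambda S)$ is minimized at
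$\lambda_f:=\Cov_\gamma(f,S)/\Var_\gamma(S)=\frac dn\E_\gamma[f]$, where its
value is
\begin{equation}\label{eq:regression}
\Var_\gamma(f-\lambda_fS)=\Var_\gamma(f)-\frac np\lambda_f^2
=\E_\gamma[f^2]-(1+u)\E_\gamma[f]^2.
\end{equation}
Applying \eqref{eq:polar} to $f$ and $f^2$ gives
$\E_\mu[f]^2=s\frac{n(n+2d)}{(n+d)^2}\E_\mu[f^2]$ and
$\E_\gamma[f]^2=s\kappa\,\E_\gamma[f^2]$. Therefore
\begin{equation}\label{eq:ratios}
\frac{\Var_\mu(f)}{\E_\mu[f^2]}=1-s+\frac{sd^2}{(n+d)^2},\qquad
\frac{\Var_\gamma(f-\lambda_fS)}{\E_\gamma[f^2]}=1-s\kappa(1+u),\qquad
\frac{\lambda_f^2}{\E_\gamma[f^2]}=s\kappa v.
\end{equation}
Finally, \eqref{eq:polar} shows that the ratio of the two second moments does
not depend on $f$. Evaluating it at $x_1^d$,
\begin{equation}\label{eq:second}
\frac{\E_\mu[f^2]}{\E_\gamma[f^2]}=\frac{\E_\mu[x_1^{2d}]}{\beta}
\ge\frac{\E_\mu[x_1^2]^d}{\beta}=\frac1\beta,
\qquad\text{where }\beta:=\int t^{2d}\,d\gamma_p(t).
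\end{equation}

\subsection{Passing to the $p$-Gaussian measure}

\begin{prop}\label{prop:compare}
For every non-zero $f\in\mathcal P_d(\R^n)$,
\[
\Var_\mu(f)\ge\frac1{12d^4\beta}
\left(\Var_\gamma(f-\lambda_fS)+\lambda_f^2\right).
\]
\end{prop}

\begin{proof}
The number $-\log\kappa$ is a second difference of $\log\Gamma$ with step $d/p$,
so it equals $(d/p)^2(\log\Gamma)''(\xi)$ for some $\xi\ge n/p$. Since
\[
0\le(\log\Gamma)''(\xi)=\sum_{j\ge0}\frac1{(\xi+j)^2}
\le\frac1\xi+\frac1{\xi^2},
\]
we get $e^{-u-v}\le\kappa\le1$. Together with $1+u\ge e^{u-u^2/2}$, this yields
\[
\kappa(1+u)\ge e^{-u^2/2-v}\ge1-\frac{u^2}2-v.
\]
Also, $\frac{u^2}2+2v\le\frac{3d^4}{n^2}\le12d^4\frac{d^2}{(n+d)^2}$, because
$p\ge1$ and $n+d\le2nd$. By \eqref{eq:ratios},
\[
\frac{\Var_\gamma(f-\lambda_fS)+\lambda_f^2}{\E_\gamma[f^2]}
\le1-s+s\Bigl(\frac{u^2}2+2v\Bigr)
\le12d^4\,\frac{\Var_\mu(f)}{\E_\mu[f^2]}.
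\]
Now apply \eqref{eq:second}.
\end{proof}

\subsection{Bounding the variance in the product space}

Write $\|\cdot\|$ for the norm of $L^2(\gamma_p)$. Let $q_0=1,q_1,\dots,q_d$ be
the monic orthogonal polynomials of $\gamma_p$, and put
$\sigma=\min_{0\le k\le d}\|q_k\|\in(0,1]$. Let $w$ be the component of $|t|^p$
orthogonal to the polynomials of degree less than $d$, just as $q_d$ is the
corresponding component of $t^d$. Separate the pure powers in
$f\in\mathcal P_d(\R^n)$ by writing
\[
f=\sum_{i=1}^nb_ix_i^d+\sum_{I\in\mathcal M}a_Ix^I,
\]
where $\mathcal M$ is the set of multi-indices with $|I|=d$ and all entries less
than $d$.

\begin{lem}\label{lem:product}
For every $\lambda\in\R$,
\[
\Var_\gamma(f-\lambda S)\ge
\sum_{i=1}^n\|b_iq_d-\lambda w\|^2+\sigma^{2d}\sum_{I\in\mathcal M}a_I^2.
\]
\end{lem}

\begin{proof}
Put $q_I(x)=\prod_iq_{I_i}(x_i)$ and
\[
g(x)=\sum_{i=1}^n(b_iq_d-\lambda w)(x_i)+\sum_{I\in\mathcal M}a_Iq_I(x).
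\]
By construction, $f-\lambda S-\E_\gamma[f-\lambda S]=g+P$ for a polynomial $P$
of degree less than $d$.

The terms of $g$ are orthogonal to each other and to $P$ in $L^2(\gamma)$.
Indeed, integrating first in $x_i$ shows that $(b_iq_d-\lambda w)(x_i)$ is
orthogonal to every function which is a polynomial of degree less than $d$ in
the variable $x_i$. This covers $P$ and all the other terms of $g$. The $q_I$
are mutually orthogonal because $\gamma$ is a product measure. They are
orthogonal to each monomial $x^J$ of $P$, because $|J|<|I|$ forces $J_i<I_i$ for
some $i$.

The lemma now follows from Pythagoras' theorem and the bound
$\E_\gamma[q_I^2]\ge\sigma^{2d}$, which holds since $I$ has at most $d$ non-zero
entries.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda=\lambda_f$, and let $\delta$ be the distance in $L^2(\gamma_p)$
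from $q_d$ to $\R w$. It depends only on $p$ and $d$. Since
$\|b_iq_d-\lambda w\|\ge|b_i|\delta$, Proposition \ref{prop:compare} and
Lemma \ref{lem:product} give
\begin{equation}\label{eq:explicit}
\Var_\mu(f)\ge\frac{\min\{\delta^2,\sigma^{2d}\}}{12d^4\beta}.
\end{equation}
If $\delta=0$, then $w$ is a non-zero multiple of $q_d$, so $|t|^p$ is a
polynomial of degree exactly $d$. This forces $p=d\in2\N$. Thus $\delta>0$ in
case (1), which proves the variance bound there.

In case (2) we have $w=q_d$ and $S=\sqrt nf_p$, so Lemma \ref{lem:product} gives
\begin{align*}
\Var_\gamma(f-\lambda S)+\lambda^2
&\ge\sigma^{2d}\left(\coeff_d(f-\lambda\sqrt nf_p)^2+\lambda^2\right)\\
&=\sigma^{2d}\left(1-2\lambda\sqrt n\,\langle f,f_p\rangle+(n+1)\lambda^2\right)
\ge\sigma^{2d}\Bigl(1-\frac n{n+1}\langle f,f_p\rangle^2\Bigr).
\end{align*}
Proposition \ref{prop:compare} yields the variance bound, and in particular
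$V_{n,p,d}\ge c_{p,d}/(n+1)$. In both cases the Fourier estimate follows from
\eqref{eq:kosov}.

It remains to bound $V_{n,p,d}$ from above. The moment comparison for linear
functionals of a log-concave vector \cite[Theorem 2.4.6]{BGVV14} gives
\begin{equation}\label{eq:borell}
V_{n,p,d}\le\E_\mu[x_1^{2d}]\le C_d\,\E_\mu[x_1^2]^d=C_d.
\end{equation}
In case (2), the polynomial $f_p$ has $s=1$ and satisfies
$f_p^2\le\sum_ix_i^{2d}$. Hence \eqref{eq:ratios} and \eqref{eq:borell} give
$\Var_\mu(f_p)=\frac{d^2}{(n+d)^2}\E_\mu[f_p^2]=O_d(n^{-1})$.
\end{proof}

\section{On the role of the exponent $p$}\label{sec:p}

The constants above depend on $p$ only through the one-dimensional quantities
$\beta$, $\sigma$ and $\delta$. To estimate them we use the classical distance
formula from the proof of M\"untz's theorem \cite[\S4.2]{BE95}: for $a\ge0$ and
a finite set $B\subset[0,\infty)$,
\begin{equation}\label{eq:muntz}
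\operatorname{dist}_{L^2[0,1]}\bigl(t^a,\operatorname{span}\{t^b:b\in B\}\bigr)
=\frac1{\sqrt{2a+1}}\prod_{b\in B}\frac{|a-b|}{a+b+1}.
\end{equation}

\begin{lem}\label{lem:constants}
We have $\beta=\Theta_d(1)$, $\sigma\ge c_d$ and
$\delta\ge c_d\min\{1,|p-d|\}$.
\end{lem}

\begin{proof}
The density of $\gamma_p$ is $\rho_p(t)=e^{-|t|^p}/(2\Gamma(1+\frac1p))$. Since
$e^{-1}\le\Gamma(1+\frac1p)\le1$ and $|t|^p\ge|t|-1$,
\begin{equation}\label{eq:density}
\tfrac16\,\mathbf 1_{[0,1]}(t)\le\rho_p(t)\le4e^{-|t|}.
\end{equation}
This gives the estimate on $\beta$. The bound on $\sigma$ follows from
\eqref{eq:density} and \eqref{eq:muntz}, with $a=k\le d$ and
$B=\{0,\dots,k-1\}$. Finally, $\delta$ is the distance in $L^2(\gamma_p)$ from
$t^d$ to the span of $1,t,\dots,t^{d-1},|t|^p$. Taking $a=d$ and
$B=\{0,\dots,d-1\}\cup\{p\}$, we obtain
\[
\delta\ge c_d\,\frac{|p-d|}{p+d+1}
\ge c_d\,\frac{\min\{1,|p-d|\}}{2d+2}.\qedhere
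\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We begin with the lower bounds. Let $\coeff_d(f)=1$. Lemma \ref{lem:product}
with $\lambda=0$ gives $\Var_\gamma(f)\ge\sigma^{2d}\ge c_d$. If $d$ is odd,
then $\lambda_f=0$, and Proposition \ref{prop:compare} gives
$\Var_\mu(f)\ge c_d$. For every $d$, \eqref{eq:regression} implies
\[
\Var_\gamma(f-\lambda_fS)+\lambda_f^2\ge\frac1n\Var_\gamma(f),
\]
so $\Var_\mu(f)\ge c_d/n$. In addition, \eqref{eq:explicit} and
Lemma \ref{lem:constants} give $\Var_\mu(f)\ge c_d\min\{1,(p-d)^2\}$. Averaging
the last two estimates proves the lower bound for even $d$.

For the upper bounds, \eqref{eq:borell} suffices unless $d$ is even and
$|p-d|\le1$, which we now assume. The middle identity of \eqref{eq:ratios},
applied to the function $\|x\|_p^d$, for which $s=1$, shows that
$\kappa(1+u)\le1$. (This is Gurland's inequality \cite{Gur56}.) For a general
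$f$, the same identity then gives
$1-s\le\Var_\gamma(f-\lambda_fS)/\E_\gamma[f^2]$. Insert this into the first
identity of \eqref{eq:ratios}. By \eqref{eq:second}, \eqref{eq:borell} and
Lemma \ref{lem:constants}, we get
\[
\Var_\mu(f)\le C_d\Var_\gamma(f-\lambda_fS)+\frac{d^2}{n^2}\E_\mu[f^2].
\]
Choose $f=n^{-1/2}\sum_ix_i^d$. The last term is $O_d(n^{-1})$, since
$f^2\le\sum_ix_i^{2d}$. By the minimizing property of $\lambda_f$ and the
independence of the coordinates,
\[
\Var_\gamma(f-\lambda_fS)\le\Var_\gamma(f-n^{-1/2}S)
=\Var_{\gamma_p}\bigl(|t|^d-|t|^p\bigr).
\]
The mean value theorem in the exponent gives
\[
\bigl||t|^d-|t|^p\bigr|\le
|p-d|\,\bigl|\log|t|\bigr|\,\bigl(|t|^{d-1}+|t|^{d+1}\bigr),\qquad t\ne0.
\]
By \eqref{eq:density}, the last variance is therefore at most $C_d(p-d)^2$,
which completes the proof.
\end{proof}

\begin{thebibliography}{BGVV14}

\bibitem[BE95]{BE95}
P.~Borwein and T.~Erd\'elyi,
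\emph{Polynomials and polynomial inequalities},
Graduate Texts in Mathematics 161, Springer, 1995.

\bibitem[BGVV14]{BGVV14}
S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou,
\emph{Geometry of isotropic convex bodies},
Mathematical Surveys and Monographs 196, Amer. Math. Soc., 2014.

\bibitem[CW01]{CW01}
A.~Carbery and J.~Wright,
\emph{Distributional and $L^q$ norm inequalities for polynomials over convex
bodies in $\R^n$},
Math. Res. Lett. 8 (2001), 233--248.

\bibitem[GM22]{GM22}
I.~Glazer and D.~Mikulincer,
\emph{Anti-concentration of polynomials: dimension-free covariance bounds and
decay of Fourier coefficients},
J. Funct. Anal. 283 (2022); arXiv:2108.04268.

\bibitem[GM26]{GM26}
I.~Glazer and D.~Mikulincer,
\emph{Anti-concentration of polynomials: $L^p$ balls and symmetric measures},
arXiv:2603.22664, 2026.

\bibitem[Gur56]{Gur56}
J.~Gurland,
\emph{An inequality satisfied by the gamma function},
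Skand. Aktuarietidskr. 39 (1956), 171--172.

\bibitem[Kos18]{Kos18}
E.~D.~Kosov,
\emph{Fractional smoothness of images of logarithmically concave measures under
polynomials},
J. Math. Anal. Appl. 462 (2018), 390--406; arXiv:1605.00162.

\bibitem[Kos25]{Kos25}
E.~Kosov,
\emph{Oscillatory integrals with polynomial phase and regularity of
distributions},
arXiv:2511.02679, 2025.

\bibitem[KPT19]{KPT19}
Z.~Kabluchko, J.~Prochno and C.~Th\"ale,
\emph{High-dimensional limit theorems for random vectors in $\ell_p^n$-balls},
Commun. Contemp. Math. 21 (2019), 1750092.

\bibitem[KZ26]{KZ26}
E.~Kosov and A.~Zhukova,
\emph{Nondegeneracy and regularity of polynomial pushforwards},
arXiv:2608.01516, 2026.

\bibitem[LPV67]{LPV67}
J.~L.~Lebowitz, J.~K.~Percus and L.~Verlet,
\emph{Ensemble dependence of fluctuations with application to machine
computations},
Phys. Rev. 153 (1967), 250--254.

\bibitem[LV07]{LV07}
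L.~Lov\'asz and S.~Vempala,
\emph{The geometry of logconcave functions and sampling algorithms},
Random Structures Algorithms 30 (2007), 307--358.

\bibitem[SZ90]{SZ90}
G.~Schechtman and J.~Zinn,
\emph{On the volume of the intersection of two $L_p^n$ balls},
Proc. Amer. Math. Soc. 110 (1990), 217--224.

\end{thebibliography}

\end{document}
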